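\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\rad{\operatorname{rad}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\op{\mathrm{op}}
\def\tN{\widetilde{N}}
\def\sq{\mathbin{\Diamond}}
\def\from{\leftarrow}

\begin{document}
\title[Triangular matrix algebras and tensor products]{$\tau$-tilting finiteness of triangular matrix algebras and tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every finite dimensional algebra $\Lambda$ over an algebraically closed field and every $n\geq3$, we decide whether the triangular matrix algebra $T_n(\Lambda)$ is $\tau$-tilting finite. This removes the no-loop hypothesis from a theorem of Aihara and Honma. For $n=3$ the condition is that $\Lambda$ has no brick of length $3$. We show that every $\tau$-tilting finite tensor product has a factor with this property. We then classify the $\tau$-tilting finite tensor products of nonlocal algebras without loops, apart from those which reduce to $T_2$. The list contains infinitely many representation-infinite algebras, singled out by congruences.
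\end{abstract}
\maketitle

\section{Introduction}

An algebra is \emph{$\tau$-tilting finite} when it has finitely many basic two-term silting complexes \cite{AIR}, or equivalently finitely many bricks \cite{DIJ}. We study this property for tensor products, which include the triangular matrix algebras $T_n(\Lambda)=K\overrightarrow{A_n}\otimes\Lambda$. The following cases have been treated before:
\begin{itemize}
\item one factor is local \cite{AH,Ko,Mi};
\item $T_n(\Lambda)$, where $n\geq3$ and the quiver of $\Lambda$ has no loop \cite{AH};
\item both factors are simply connected \cite{MW};
\item both factors are symmetric \cite{Ko}.
\end{itemize}
The tame and the representation-finite tensor products are described in \cite{LS1,LS2,MW,W}.

Our algebras are finite dimensional over an algebraically closed field $K$, basic and ring-indecomposable. The first result completes the classification in \cite{AH} for $n\geq3$.

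\begin{maintheorem}[Theorem \ref{tri}]
Let $\Lambda$ be any algebra.
\begin{enumerate}
\item $T_3(\Lambda)$ is $\tau$-tilting finite if and only if $\Lambda$ has no brick of length $3$.
\item $T_4(\Lambda)$ is $\tau$-tilting finite if and only if $\Lambda$ has at most three bricks.
\item For $n\geq5$, $T_n(\Lambda)$ is $\tau$-tilting finite if and only if $\Lambda$ is local.
\end{enumerate}
\end{maintheorem}

Part (3) is \cite[Proposition 4.2]{AH}. We derive the other two parts from a statement on arbitrary tensor products. Let $\Lambda^\flat$ be the factor of $\Lambda$ by the common annihilator of its bricks, an ideal considered in \cite{DIRRT}. Let $N_r$ ($r\geq1$) and $\tN_r$ ($r\geq2$) be the linear and the cyclic Nakayama algebra with $r$ simple modules and radical square zero.

\begin{maintheorem}[Lemma \ref{three} and Theorem \ref{tensor}]\label{m2}
The algebra $A\otimes B$ is $\tau$-tilting finite if and only if, up to interchanging the factors, $A$ has no brick of length $3$ and $A^\flat\otimes B$ is $\tau$-tilting finite. The former condition holds exactly when $A^\flat$ is some $N_r$ or $\tN_r$.
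\end{maintheorem}

For $A^\flat=N_1$ and $N_2$ we are left with $B$ and $T_2(B)$. To describe the other cases, let $\Delta$ be the radical-square-zero algebra with arrows $1\to2\to3$ and $1\to3$. For an algebra whose quiver is a line (with any orientation) or an oriented cycle, a vertex lying on two arrows is a \emph{node} if these arrows form a zero path, and a \emph{joint} otherwise. A joint which is a sink or a source is a \emph{turn}. On a cycle of length $s$, distances and consecutive vertices refer to the universal cover; thus a joint has a copy at distance $s$.

\begin{maintheorem}[Propositions \ref{nec}, \ref{rf}, \ref{cyc} and \ref{delta}]\label{m3}
Let $A$ be $N_r$ with $r\geq3$ or $\tN_r$ with $r\geq2$, and assume that the quiver of $B^\flat$ has no loop. Then $A\otimes B$ is $\tau$-tilting finite precisely in the following cases.
\begin{enumerate}
\item $B^\flat$ or its opposite is the radical-square-zero algebra of $\bullet\to\bullet\from\bullet$ or of $\bullet\to\bullet\to\bullet\from\bullet$.
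\item $A=N_r$ with $r\geq4$, and $B^\flat$ is a Nakayama algebra in which any two joints have distance at least $r-1$.
\item $A=N_3$, the quiver of $B^\flat$ is a line or an oriented cycle, $\rad^3B^\flat=0$, no four consecutive vertices contain three joints, each turn is adjacent to an end of the line and to no joint, and no two turns have distance $2$.
\item $A=\tN_r$, and $B^\flat$ is a linear Nakayama algebra with at most one joint.
\item $A=\tN_r$, and $B^\flat$ is a cyclic Nakayama algebra with $s$ vertices such that
\begin{enumerate}
\item none of them is a joint and $\gcd(r,s)=1$, or
\item exactly one is a joint, $r$ is odd and $s\equiv2\pmod r$, or
\item exactly one is a joint, $r=5$ and $s\equiv4\pmod 5$.
\end{enumerate}
\item $A=N_3$ and $B^\flat=\Delta$.
\end{enumerate}
\end{maintheorem}

In (1)--(4) the algebra $A\otimes B^\flat$ is representation-finite. These algebras lie within the scope of \cite{MW,W}, and we claim no novelty for their finiteness. We include a proof by sums of squares because its lemmas are needed for (5). In (5) and (6) the separated quiver is not a union of Dynkin quivers, so the algebra is representation-infinite. What is new in Theorem \ref{m3} is these two cases, the passage from $B^\flat$ to $B$, and the completeness of the list without simple connectedness.

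Two problems are not solved here: the classification for $T_2(B)$, and the extension of Theorem \ref{m3} to algebras $B^\flat$ with loops.

Modules are finite dimensional right modules, and paths are composed from left to right. We use the following standard facts freely. Every brick of $e\Lambda e$ is $Xe$ for a brick $X$ of $\Lambda$, namely its intermediate extension. Hence $\tau$-tilting finiteness passes to $e\Lambda e$, as it does to factor algebras and to $\Lambda^\op$. No simple module occurs in both the top and the socle of a nonsimple brick. If the socle of an indecomposable projective-injective module $P$ acts nontrivially on an indecomposable module $X$, then $X\simeq P$.

\section{Removing loops}

The aim of this section is to compare $A\otimes B$ with $A\otimes B^\flat$. Reductions of a similar kind appear in \cite{EJR} for central elements, and in \cite{AK,Ka} under the condition on arrows obtained in Lemma \ref{bal}.

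Let $Q^\circ$ be the quiver of $B$ with its loops deleted. It is the same for $B$ and $B^\flat$, since a nonsplit extension of two distinct simple modules is a brick. Put $R_i:=e_iBe_i$, $J_i:=\rad R_i$ and $J:=\bigoplus_iJ_i$. Let $L$ be the algebra given by an arrow $1\to2$ and a loop $x$ at $1$ with $x^2=0$. It has a faithful brick of dimension vector $(2,1)$. We consider two hypotheses:
\begin{enumerate}[(i)]
\item $Q^\circ$ is a line or an oriented cycle, and neither $L$ nor $L^\op$ is a factor algebra of $B$;
\item $B^\flat\simeq\Delta$.
\end{enumerate}

\begin{lemma}\label{bal}
Assume (i) or (ii). Then $J_i\alpha=\alpha J_j$ for every arrow $\alpha:i\to j$ of $Q^\circ$, and $B/(J)$ is a representation-finite monomial algebra with quiver $Q^\circ$.
\end{lemma}
\begin{proof}
Put $M:=e_iBe_j$ and suppose that $\dim M/MJ_j\geq2$. Choose a two-dimensional factor $\overline M$ of this left $R_i$-module, and let $\overline R$ be the image of $R_i$ in $\End_K\overline M$. Then
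$E:=\left(\begin{smallmatrix}\overline R&\overline M\\0&K\end{smallmatrix}\right)$
is $L$ if $\overline M$ is cyclic, and is the Kronecker algebra otherwise.

In case (i), every path from $i$ to $j$ contains $\alpha$, so $\overline M$ is cyclic. If such a path contains another arrow of $Q^\circ$, then it contains $\alpha$ twice and lies in $MJ_j$. Hence $E=L$ is a factor algebra of $B$, a contradiction. In case (ii), $E$ is a factor algebra of $(e_i+e_j)B(e_i+e_j)$. So $B$ has a brick of dimension $2$ at $i$, whereas all bricks of $\Delta$ are multiplicity-free.

Thus $M=\alpha R_j$ and $J_iM\subseteq MJ_j$. Together with the dual statement, this gives $J_i\alpha=J_iM=MJ_j=\alpha J_j$. The last assertion is clear in case (i). In case (ii), $B/(J)$ is $\Delta$ or the path algebra of $Q^\circ$, and the latter has infinitely many bricks.
\end{proof}

\begin{proposition}\label{red}
Assume (i) or (ii). Then $B^\flat=B/(J)$. If $A$ is any algebra with $A\otimes B^\flat$ $\tau$-tilting finite, then $A\otimes B$ and $A\otimes B^\flat$ have the same bricks.
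\end{proposition}
\begin{proof}
Put $\overline B:=B/(J)$; by Lemma \ref{bal}, $(J)=JB=BJ$. Assume that $A\otimes\overline B$ is $\tau$-tilting finite, and let $X$ be a brick of $A\otimes B$ with $XJ\neq0$. Take $k$ maximal with $XJ^k\neq0$, and let $V_i$ be the image of $J_i^k$ in $B/\operatorname{ann}_BX$. Each arrow $\alpha:i\to j$ of $Q^\circ$ gives surjections $V_i\to V_i\alpha=\alpha V_j\from V_j$.

We claim that there are $0\neq v\in\bigoplus V_i$ and $\lambda_\alpha\in K^\times$ with $\alpha v=\lambda_\alpha v\alpha$ for all $\alpha$. For a line, the solutions with all $\lambda_\alpha=1$ form a space $V$ which maps onto every $V_i$, so $V\neq0$. For a cycle, omit one arrow to define $V$. That arrow gives two surjections $f,g:V\to W$. If $\dim V>\dim W$, take $v$ in the kernel of $f-g$. Otherwise take an eigenvector of $g^{-1}f$. This proves the claim.

Let $\sigma$ be the automorphism of $A\otimes\overline B$ multiplying each $\alpha$ by $\lambda_\alpha^{-1}$, and put $\overline X:=X/XJ$. Since $Jv=0=vJ$, multiplication by $v$ is a homomorphism from the twist $\overline X^\sigma$ onto a nonzero submodule $Y$ of $XJ$. The smallest torsion class of $A\otimes\overline B$ containing $\overline X$ is generated by a $\tau$-rigid module $T$, because all torsion classes of a $\tau$-tilting finite algebra are of this form \cite{AIR,DIJ}. A $\tau$-rigid module is determined by its $g$-vector \cite{AIR}, so $T^\sigma\simeq T$. Therefore $Y$ belongs to this torsion class, and $\Hom(\overline X,Y)\neq0$. We obtain a nonzero endomorphism of $X$ with image in $XJ$, a contradiction.

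Taking $A=K$ shows that $J$ annihilates all bricks of $B$. The indecomposable projective $\overline B$-modules are bricks, so $B^\flat=\overline B$.
\end{proof}

\section{Triangular matrix algebras}

We now prove the first two main theorems, beginning with a description of the algebras that occur in them.

\begin{lemma}\label{three}
The following are equivalent for an algebra $\Lambda$:
\begin{enumerate}
\item $\Lambda$ has no brick of length $3$;
\item no factor algebra of $\Lambda$ is the Kronecker algebra, a path algebra of type $A_3$, $L$ or $L^\op$;
\item $\Lambda^\flat$ is some $N_r$ or $\tN_r$.
\end{enumerate}
Such an algebra satisfies hypothesis (i).
\end{lemma}
\begin{proof}
Each algebra listed in (2) has a brick of length $3$, while the bricks of $N_r$ and $\tN_r$ have length at most $2$. So (3)$\Rightarrow$(1)$\Rightarrow$(2). Under (2), at most one arrow of $Q^\circ$ starts, and at most one ends, at each vertex. Hence (i) holds, and by Proposition \ref{red}, $\Lambda^\flat$ is a Nakayama algebra whose cyclic paths vanish. A nonzero path of length $2$ would have three distinct vertices and yield the factor algebra $K\overrightarrow{A_3}$.
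\end{proof}

\begin{theorem}\label{tensor}
If $A$ and $B$ both have a brick of length $3$, then $A\otimes B$ is $\tau$-tilting infinite. If $A$ has none, then $A\otimes B$ is $\tau$-tilting finite if and only if $A^\flat\otimes B$ is.
\end{theorem}
\begin{proof}
The second assertion follows from Lemma \ref{three} and Proposition \ref{red}. For the first, we may assume that each factor is $L$, $L^\op$ or a path algebra of type $A_3$, since the Kronecker algebra is $\tau$-tilting infinite. (For two path algebras, see also \cite{MW}.) In each factor let $c$ be the vertex without loop or the middle vertex, respectively. Put $e:=e_c\otimes1+1\otimes e_c-e_c\otimes e_c$. Then $e(A\otimes B)e$ is obtained by gluing the two bound quivers at $c$, with no further relation.

Place $K^2$ at $c$. A rank one idempotent $p\in\End K^2$ defines a representation of a quiver of type $A_3$: its two arrows are inclusions of, or projections along, the image and the kernel of $p$. A rank one nilpotent $p$ defines a module over $L$ or $L^\op$: the arrow is the identity and the loop is $p$. In both cases the homomorphisms are the linear maps intertwining $p$. Thus pairs $(p,p')$ of the appropriate types embed fully faithfully into the $e(A\otimes B)e$-modules. The trace of $pp'$ takes every value in $K$. When it is neither $0$ nor $1$, the pair has no common eigenvector and gives a brick.
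\end{proof}

\begin{theorem}\label{tri}
Let $n\geq3$. Then $T_n(\Lambda)$ is $\tau$-tilting finite if and only if $\Lambda$ is local, or $n=4$ and $\Lambda$ has three bricks, or $n=3$ and $\Lambda$ has no brick of length $3$.
\end{theorem}
\begin{proof}
The algebra $K\overrightarrow{A_n}$ has a brick of length $3$. By Theorem \ref{tensor}, $T_n(\Lambda)$ is therefore $\tau$-tilting finite if and only if $\Lambda^\flat$ is some $N_r$ or $\tN_r$ and $T_n(\Lambda^\flat)$ is $\tau$-tilting finite. By \cite[Proposition 4.2, Theorems 4.4 and 4.6]{AH}, the latter holds for all these algebras if $n=3$, only for $N_1$ and $N_2$ if $n=4$, and only for $N_1$ if $n\geq5$. Finally, $N_r$ has $2r-1$ bricks, $\tN_r$ has $2r$, and each algebra in Lemma \ref{three}(2) has at least four.
\end{proof}

\begin{example}
The algebra $T_3(L)$ is $\tau$-tilting infinite, although deleting the loop of $L$ gives $N_2$. On the other hand, let $\Lambda$ be given by an oriented cycle with arrows $\alpha_i$ ($i\in\mathbb Z/r$, $r\geq3$), loops $x_i$, and relations $x_i^2=\alpha_i\alpha_{i+1}=0$ and $x_i\alpha_i=\lambda\alpha_ix_{i+1}$, where $\lambda^r\neq0,1$. Its center is $K$, so there is no central element to factor out. Still $\Lambda^\flat=\tN_r$, and $T_3(\Lambda)$ is $\tau$-tilting finite.
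\end{example}

\section{$\tau$-tilting infinite tensor products}

Here we show that the list in Theorem \ref{m3} is complete. Let $A$ be as in that theorem, $Q$ the quiver of $B$, and $\Gamma:=A\otimes B$. We write $i_t$ for the vertex of $\Gamma$ in \emph{row} $i\in Q_0$ and \emph{degree} $t$. There are \emph{$B$-arrows} $i_t\to j_t$ and \emph{$d$-arrows} $i_t\to i_{t+1}$. For an arrow $i\to j$ of $Q$, the symbol $i_{t+1}\sq j_t$ denotes the commutative square with \emph{sides} $i_{t+1},j_t$, \emph{top} $i_t$ and \emph{bottom} $j_{t+1}$. Since $A\simeq A^\op$, we may argue up to duality.

We need the following results \cite{B1,B2,HV,R}. A strongly simply connected algebra is representation-finite if and only if its Tits form $q$ is weakly positive, if and only if it has no tame concealed convex subcategory. In that case its indecomposable modules are directing, have convex support and satisfy $q=1$. A tame concealed algebra has infinitely many sincere directing modules, which are bricks, and a sincere positive radical vector. A sincere directing module is faithful, and its algebra has global dimension at most $2$.

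Each \emph{pattern} displayed below defines a factor algebra of $\Gamma$, by killing all other vertices and arrows, provided that its vertices are distinct. A pattern without squares will be a Euclidean quiver. A pattern with squares will be strongly simply connected, and we give a positive vector with $q=0$, writing the values at the top and bottom of a square in parentheses. In both cases $\Gamma$ is $\tau$-tilting infinite. Many of these patterns occur in \cite{MW}, and closed zigzags are also used in \cite{Ko}.

\begin{lemma}\label{band}
Let $A=\tN_r$, and let $B$ be a cyclic Nakayama algebra with $s\geq2$ vertices whose cyclic paths vanish. Assume that $\Gamma$ is $\tau$-tilting finite. Then $\gcd(r,s)=1$. If $B$ has a joint, then $r$ is odd and $s\equiv2$ or $-1\pmod r$.
\end{lemma}
\begin{proof}
Let $\rho=s$, or let $s-1\leq\rho\leq s$ if the vertex $0$ is a joint. Suppose that $\rho/r$ is a reduced fraction with denominator $m\leq r/2$, and put $t_k:=-\lfloor k\rho\rfloor$. Consider the zigzags
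\[0_{t_k}\to1_{t_k}\from1_{t_k-1}\to2_{t_k-1}\from\cdots\to0_{t_k-s+1}\qquad(0\leq k<m).\]
The last vertex either is $0_{t_{k+1}}$ or receives a $d$-arrow from it, so the zigzags join up to a closed walk. Modulo $r$ the numbers $k\rho$ are the multiples of $r/m\geq2$. Hence the residues $t_k$ are distinct and pairwise nonadjacent, and the walk is a pattern of type $\widetilde A$. So no such $\rho$ exists. This gives $\gcd(r,s)=1$.

If there is a joint, then $[\frac{s-1}r,\frac sr]$ contains no fraction with denominator at most $r/2$. Thus $r=2n+1$ is odd, and the interval lies strictly between neighbors $\frac ab<\frac cd$ in the Farey sequence of order $n$. Then $b+d\geq n+1$ and $\frac1{bd}\geq\frac1{br}+\frac1r+\frac1{dr}$, whence
\[2n+1\geq b+d+bd\geq2n+1+(b-1)(d-1).\]
Equality holds throughout, and $b=1$ or $d=1$. This means $s\equiv2$ or $s\equiv-1$.
\end{proof}

\begin{proposition}\label{nec}
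If $B=B^\flat$ has no loop and $\Gamma$ is $\tau$-tilting finite, then one of the cases (1)--(6) of Theorem \ref{m3} occurs.
\end{proposition}
\begin{proof}
\emph{Step 1: the quiver.} There is no multiple arrow in $Q$. If $A=\tN_2$, there is no $2$-cycle either, by Lemma \ref{band}. Suppose that a vertex $c$ lies on three arrows, say with $c\to j$ and $c\to k$ among them. If the third starts at $c$, the arrows starting at $c_0$ give $\widetilde D_4$. If it is $i\to c$, the arms $c_1\to j_1\from j_0$, $c_1\to k_1\from k_0$ and $c_1\to c_2\from i_2$ give $\widetilde E_6$. Hence the graph of $Q$ is a line or a cycle.

A subquiver $1\from2\to3\from4$ on four vertices gives $\widetilde D_5$, consisting of $2_1\to3_1$, $1_1\from2_1\to2_2$ and $4_1\to3_1\from3_0$. For a subquiver $1\to2\to3\from4\from5$, consider
\[1_2\to2_2\from2_1\to3_1\from4_1\to4_2\from5_2.\]
This is $\widetilde A_5$ if $1=5$; otherwise adding $3_0\to3_1$ gives $\widetilde E_7$. It follows that $Q$ is an oriented cycle, or a line whose turns are adjacent to its ends, or the quiver of $\Delta$.

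In the last case $B=\Delta$, as $B$ is $\tau$-tilting finite. Consider $3_1\from2_1\to2_2\from1_2$ together with $3_0\to3_1\from1_1$ and $1_3\from1_2\to3_2$. This is $\widetilde D_7$ unless $A$ is $N_3$ or $\tN_2$. For $A=\tN_2$, the last four arrows form a square. Put $K$ at the six vertices, $\lambda\in K^\times$ on $2_1\to2_2$ and $1$ on the other listed arrows; this gives infinitely many bricks. So we are in case (6). From now on $B\neq\Delta$. Then $B$ is monomial, and its cyclic paths vanish by Proposition \ref{red}.

\emph{Step 2: two joints.} Let $2$ and $k+2$ be successive joints, with arrows $2\to3\to\cdots\to k+2$. Take the zigzag
\begin{equation}\label{D}
2_k\to3_k\from3_{k-1}\to4_{k-1}\from\cdots\to(k+2)_1 .
\end{equation}
On the left attach $1_k\from2_k\to2_{k+1}$ if $2$ is a turn, and $1_{k+1}\sq2_k$ otherwise. Do the dual on the right. This pattern uses $k+2$ degrees, and the vector with value $2$ on \eqref{D} and $1$ elsewhere has $q=0$. The only exception is when $k=1$ and $1\to2\to3\to4$ is a zero path. There we use the following pattern in four degrees instead:
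\[1_3\from1_2\to2_2\sq3_1\to4_1\from4_0,\qquad 1,2,3,(2,2),3,2,1.\]
For $A=N_r$ the vertices are distinct also when $Q$ is a cycle, since those of one degree then lie on a nonzero path of $B$. For $A=\tN_r$ they are distinct as soon as the $k+3$ rows are, since each row uses at most two consecutive degrees.

\emph{Step 3: $A=N_r$ with $r\geq4$, or $A=\tN_r$ and $Q$ is a line.} By Step 2, joints have distance at least $r-1$ in the first case, and there is at most one in the second. If there is no turn, we are in case (2) or (4). Suppose that there is a turn and at least five vertices. Up to duality $Q$ contains $1\to2\to3\to4\from5$, and
\[1_3\to2_3\from2_2\to3_2\from3_1\to4_1\from5_1\to5_2\]
with $4_0\to4_1$ is $\widetilde E_8$. So there are at most four vertices, and we are in case (1).

\emph{Step 4: $A=N_3$.} Step 2 with $k=1$ shows that $\rad^3B=0$ and that no turn is adjacent to a joint. If $Q$ is $1\from2\to3\to4\from5$, then
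\[1_1\to1_2\from2_2\to3_2\from3_1\to4_1\from5_1\to5_2\]
with $4_0\to4_1$ is $\widetilde E_8$. Up to duality, three joints among four consecutive vertices are $2,3,4$ or $2,3,5$. They are excluded, respectively, by
\begin{align*}
&1_2\to2_2\sq3_1\sq4_0\to5_0,&&1,2,(2,1),3,(1,2),2,1,\\
&1_2\to2_2\sq3_1\to4_1\from4_0\to5_0-6_0,&&2,4,(3,3),5,4,3,2,1.
\end{align*}
The first has the zero relation $3_0\to3_1\to3_2$, and the last edge of the second may have either direction. So we are in case (3).

\emph{Step 5: $A=\tN_r$ and $Q$ is an oriented cycle of length $s$.} If there is no joint, Lemma \ref{band} gives (5a). Otherwise let $2$ be a joint. Then $s\geq3$, $r$ is odd, and $s\equiv2$ or $-1$. If $s\equiv-1$ and $r\geq7$, go twice around $Q$:
\[1_1\sq2_0\to3_0\from3_{-1}\to\cdots\to1_3\from1_2\to2_2\to3_2\from3_1\to\cdots\to1_5\from1_4\to2_4\sq3_3.\]
Each row uses at most six consecutive degrees, once each. So this is a pattern, and the vector of Step 2 has $q=0$. Thus the congruence in (5b) or (5c) holds, and $s\geq4$. A second joint on the cycle would give successive joints at distance $k\leq s/2$. If $s\geq5$, then $k+3\leq s$ and Step 2 applies. If $s=4$, then $r=5$, and Step 3 applies to the factor algebra $N_4$ of $A$.
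\end{proof}

\section{Representation-finite tensor products}

In this section we treat the cases (1)--(4). For the three lemmas, let $\Gamma=N_r\otimes B$, where $Q$ is a line, $\rad^3B=0$, and each turn is adjacent to an end and to no joint. We number the vertices so that all arrows, except the outer ones at turns, are $i\to i+1$. Degrees may be shifted.

In a connected convex subcategory of $\Gamma$, the rows are intervals, and adjacent rows are joined by an arrow or by a strip of commutative squares. The resulting cell complex is contractible, so the Schurian algebra $\Gamma$ is strongly simply connected.

Let $C$ be a convex subcategory with a sincere directing module which is not projective-injective over $\Gamma$. Since this module is faithful, $C$ does not contain the support of an indecomposable projective-injective $\Gamma$-module. Also $\Ext^3_\Gamma$ vanishes between the simple $C$-modules. By the K\"unneth formula, this has the following consequences:
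\begin{itemize}
\item a row has at most three vertices, and adjacent rows share at most two degrees;
\item one of the two rows of each square is a joint;
\item three rows $h\to i\to j$ share at most one degree (use $\Ext^3$ if $i$ is a node, and a projective-injective module if it is a joint).
\end{itemize}
Hence, away from the turns, $C$ is a \emph{chain} of \emph{links} $i_t\to(i+1)_t$, $i_{t+1}\from i_t$ and $i_{t+1}\sq(i+1)_t$, glued end to end from left to right. The last two kinds lower the degree by one. Moreover:
\begin{itemize}
\item every zero relation of $C$ has an inner vertex lying on at least three arrows.
\end{itemize}
Indeed, otherwise this path separates $C$, and decomposing a sincere module into intervals along it splits the module. In particular, every node row other than the first and last row of $C$ contains a $d$-arrow.

We use one letter for a vertex and for the value of a vector at it; vertices outside $C$ have value $0$. If $C$ is tame concealed, we always take its positive radical vector. For each $v\in C$ it satisfies the \emph{equation at $v$}: the sum of the neighbors of $v$ equals $2v$ plus the sum of the vertices joined to $v$ by a minimal relation.

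\begin{lemma}\label{turn}
If $C$ is tame concealed and meets all three rows $j\to m\from j'$ at a turn, then these rows contain no square. The dual also holds.
\end{lemma}
\begin{proof}
Let $j'$ be an end of $Q$, and let $w=m_0$ have the largest degree in row $m$. Put $b=m_{-1}$, $x=m_{-2}$, $e=(j-1)_0$ and $(u,a,y)=(j_{-1},j_0,j_1)$, and define $u',a',y'$ likewise in row $j'$. Suppose that $u+u'>0$. The equations at $b$ and $w$ give
\[2b=x+w+u+u',\qquad w+b+e=a+a'.\]
If $x>0$, then $b=2x+w$. If $u'>0$, the equations at $a'$ and $u'$ give $2a'=u'+w+y'$ and $b=u'+a'$. If $u'=0$, then $a'\leq\frac23w$.

Let $u>0$. Then $2u+w+y=a+b$ and $2a\leq u+w+y+e$, so $u+a\leq b+e$ and $a'\geq w+u$. Hence $u'>0$ and $b\geq u+u'+w$. This gives $x\geq b$, which is impossible. So $u=0<u'$. Then $x=2u'+y'>0$, and $b=2x+w$ gives $u'=3x+w$, again impossible.
\end{proof}

In this notation it follows that $x=0$. If $b=0$, we regard $w\from a'$ and $a'\to y'$ (if present) as further links. If $b>0$, we say that the chain ends at $w$ in a \emph{fork}, which is \emph{short} if $y'=0$ and \emph{long} otherwise.

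For a chain with end vertices $v_0,v_1$, expanding the Tits form gives
\begin{multline}\label{sos}
2q=v_0^2+v_1^2+\sum_{\text{arrow links}}(v-v')^2+2\sum_{\text{zero relations}}vv'\\
+\sum_{\text{squares}}\bigl((a-u-w)^2+(b-u-w)^2-2uw\bigr).
\end{multline}
Here $v,v'$ are the ends of the arrow or minimal zero relation, and the square $a\sq b$ has top $u$ and bottom $w$. Each leaf of a short fork has half the value of its center. So \eqref{sos} remains true for the radical vector when there are short forks, if we omit the corresponding end terms.

The side $a=i_{t+1}$ of a square has two other possible neighbors, $e=(i-1)_{t+1}$ and $y=i_{t+2}$. Call $a$ \emph{free} if $e\in C$ and $i$ is a joint, and dually for the side $b$. If $a$ is not free, we can \emph{absorb} the negative term $-2uw$ of \eqref{sos} at $a$ by the identity
\[(a-e-y)^2+(a-u-w)^2+2ew+2uy-2uw=(a-e-w)^2+(a-u-y)^2+2ey.\]
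If the preceding link is a square, then $2ey$ cancels its negative term at the same time. The term of an arrow link is never needed at both of its ends: otherwise $C$ would contain a row of length four, or two overlapping zero relations of length two in one degree, and $\Ext^3\neq0$. Thus, choosing any nonfree side of each square, we write $2q$ as a sum of squares of integers and of terms $2vv'$.

\begin{lemma}\label{ends}
Let $C$ be tame concealed, with no long fork and no square having two free sides. Then there are joints $j<j'$ such that $C$ begins with a short fork at $j$ or a square in rows $j-1,j$, and ends with a short fork at $j'$ or a square in rows $j',j'+1$. Moreover $C$ contains no minimal zero relation of length $3$.
\end{lemma}
\begin{proof}
Since $q=0$, each end term and each zero relation in \eqref{sos} must be used in an absorption, for every choice of nonfree sides. So there is no relation of length $3$, and an end which is not a fork is a square whose inner side is free. The two ends are different links, since an outer side is not free. If $j=j'$, both are squares, and the zero relation in row $j$ through the free side of the first square is not used.
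\end{proof}

\begin{lemma}\label{port}
Let $Q$ be $0\to1\to\cdots\to s$ with $s\geq4$ and with $2$ as its only joint. Suppose that $C$ contains a square and meets row $0$ or row $s$. Then this is the only square, and it contains all vertices of $C$ in row $2$. It is either the first link, in rows $1,2$, or the last link, in rows $2,3$.
\end{lemma}
\begin{proof}
Evaluate \eqref{sos} at the sincere directing module, so that $2q=2$, and absorb at the sides in rows $1$ and $3$. The end term in row $0$ or $s$ survives, so no positive term $2vv'$ does. Suppose that the square is $1_{t+1}\sq2_t$; the other case is dual. Then $2_{t-1}\notin C$, so there is no second square. The terms from $(b-u-w)^2$ to the right end are squares of integers which, with suitable signs, add up to $u+w\geq2$. They contribute at least $2$, so the left end term must have been absorbed. Hence the square is the first link.
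\end{proof}

\begin{proposition}\label{rf}
In the cases (1)--(4) of Theorem \ref{m3}, $A\otimes B^\flat$ is representation-finite.
\end{proposition}
\begin{proof}
Write $B=B^\flat$. First let $A=N_r$ and let $Q$ be a line. Suppose that $C$ is a tame concealed convex subcategory.

\emph{Suppose that Lemma \ref{ends} applies.} Let $\nu$ be the number of nodes between $j$ and $j'$. Each of them accounts for its own link lowering the degree, and each end of $C$ needs one more degree. Hence $r\geq\nu+3$. In case (1) there is only one joint, and in case (2) we have $\nu\geq r-2$. In case (3) we get $\nu=0$, so $j'=j+1$ and neither is a turn. Then degree $1$ of $C$ contains a zero relation of length $3$, a contradiction.

\emph{Suppose that there is a long fork}, say at $j\to m\from j'$. In case (1), $C$ is a subquiver of $E_8$, which is impossible. In case (3), the center of the fork is $f=m_1$, and $j$ is not a joint. If the link to the left of $b=j_1$ is not a square, then the long arm consists of $j_1$, possibly $j_2$, and at most two more vertices of degree $2$. So again $C\subseteq E_8$. If this link is a square $a\sq b$, then $j-1$ is a joint and $j-2$ is not. The equations
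\[2u+w+f=a+b=2w+u,\qquad 2b=u+w+f\]
give $a=u+w$, and the equation at $a$ gives $e=a$ for $e=(j-2)_2$. But $e$ is then a leaf, so $a=2e$, a contradiction.

\emph{Suppose that a square has two free sides.} We are in case (3), and by duality the square is $a\sq b=i_2\sq(i+1)_1$. None of $i-1,i+2,i+3$ is a joint. Put $e=(i-1)_2$, $f=(i+2)_1$ and $(x,g,h)=((i+1)_0,(i+2)_0,(i+3)_0)$. There are no further vertices in $C$. The equations at $e,a,u,w,b$ give
\[a=2e,\quad u+w=3e,\quad b=u+e,\quad x=u-w,\quad f=2e.\]
If $x=0$, then $f=\frac45b$, whereas the equations on the tail $f,g,h$ give $f\leq\frac34b$. If $x>0$, the equations at $f,x,g$ are
\[2f+x=b+g,\qquad2x+f+w+h=b+g,\qquad2g=x+f+h.\]
They give successively $g=u$, $h=w-e$ and $u=e$, whence $x=-e$. Thus $C$ does not exist.

If one factor is cyclic, unroll it. We get a Galois covering with group $\mathbb Z$ whose finite convex pieces are representation-finite by the above. The supports of its indecomposable modules have bounded size. If $A$ is cyclic, this is because rows have at most three vertices. If $B$ is cyclic, it is because at most $r-1$ inner rows are nodes. So the covering is locally representation-finite. By \cite{G}, $\Gamma$ is representation-finite, and all its indecomposable modules are push-downs.
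\end{proof}

\section{Representation-infinite tensor products}

It remains to treat the cases (5) and (6), where we must use the brick condition itself. We say that a vertex is in the top or socle of a module if its simple module is.

\begin{proposition}\label{cyc}
In case (5) of Theorem \ref{m3}, $\Gamma=A\otimes B^\flat$ is $\tau$-tilting finite.
\end{proposition}
\begin{proof}
Number the vertices $1,\dots,s$ so that the joint, if any, is $2$. Let $X$ be a brick which is neither simple nor projective-injective. The diagonal of a square whose rows are both nodes acts as zero on $X$.

\emph{Suppose that all diagonals act as zero.} Then $X$ is a module over a string algebra, hence a string or band module \cite{BR}. Its walk follows $B$-arrows forwards and $d$-arrows backwards. Each complete crossing of row $1$ puts some $1_p$ in the top and $1_{p+1}$ in the socle. So no two of these residues $p$ are adjacent. Successive crossings differ by $-s$ or, if there is a joint, by $1-s$. In (5b) and (5c) one of these two steps is $\pm1$ and cannot occur. In all three cases the remaining step generates $\mathbb Z/r$. Hence there are fewer than $r$ crossings, which leaves no band and finitely many strings.

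\emph{Suppose that some diagonal acts nontrivially}, by duality in rows $1,2$. We are in (5b) or (5c), and $s\geq4$. The paths of length two which start in or pass through row $s$ vanish on $X$. If the arrow $s_p\to1_p$ is nonzero on $X$, then $1_p$ is in the socle and $s_p$ is in the top, so all arrows ending at $s_p$ vanish. For each such $p$, move the space at $s_p$ to a new vertex $0_p$ and forget the map $s_p\to s_{p+1}$. We get a module $Y$ over $A\otimes B'$, where $B'$ is the algebra of Lemma \ref{port}.

Call $p$ a \emph{gate} if a nonzero map $s_p\to s_{p+1}$ was forgotten. Then $s_{p+1}$ is in the socle of $X$, so no two gates are adjacent. As $A\otimes B'$ is representation-finite, only finitely many $X$ have no gate. We assume that there is one.

An indecomposable summand of $Y$ \emph{enters} at $p$ if it is nonzero at $0_p$, and \emph{leaves} at $p$ if it has $s_{p+1}$ in its socle. Since $X$ is indecomposable, every summand enters or leaves at a gate. It is the push-down of a faithful module over a chain, which has at most one vertex in row $0$. By Lemma \ref{port}, this chain is a piece of one of
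\begin{align*}
0_{t+1}\to1_{t+1}\from1_t\to{}&2_t\to3_t\from3_{t-1}\to\cdots&&\text{(straight)},\\
0_{t+2}\to1_{t+2}\from1_{t+1}\to2_{t+1}\from{}&2_t\to3_t\from3_{t-1}\to\cdots&&\text{(bent)},\\
1_{t+1}\sq{}&2_t\to3_t\from3_{t-1}\to\cdots,\\
0_{t+1}\to1_{t+1}\from1_t\to{}&2_t\sq3_{t-1}.
\end{align*}
When a summand leaves, we may choose $t$ so that it leaves at $t-s+2$.

We may assume that some summand contains $1_1\sq2_0$. Then $1_0$ is in the top of $X$, $2_1$ is in its socle, and $2-s$ is a gate. As $0$ is not a gate, we are in (5c). Modulo $5$, the gates are $3$ and possibly $1$. A straight chain entering at $p$ can leave only at $p+2$, and a bent one only at $p+1$. So the summands fall into three disjoint groups: those leaving at the gate $1$; those entering at the gate $1$ or leaving at the gate $3$; those entering at the gate $3$. The first group consists of pieces of the bent chain, because $1_3$ is in the socle of $X$ and so not in its top. The third consists of pieces of the straight chain, because $2_1$ is not in the top.

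Now unroll both factors of $\Gamma$. Place the three groups in the rows $[-s,0]$, $[0,s]$ and $[s,2s]$, with the gates in degrees $1$ and $2-s$, and restore the forgotten maps. This gives a lift of $X$. It is supported on the convex set $U$ of vertices $i_t$ with $-s\leq i\leq2s$, $|t|\leq2s$ and
\begin{align*}
&t\geq s\ \text{ if }i\leq1-s,&&t\leq s\ \text{ if }i\geq2-s,\\
&t\geq1-s\ \text{ if }i\leq s+2,&&t\leq1-s\ \text{ if }i\geq s+2.
\end{align*}
The joints in this range are $2-s$, $2$ and $s+2$. There is no square of $U$ in rows $1-s,2-s$ or in rows $s+2,s+3$. By Lemma \ref{ends}, $U$ has no tame concealed convex subcategory. Hence $U$ is representation-finite, and there are finitely many $X$.
\end{proof}

\begin{proposition}\label{delta}
The algebra $N_3\otimes\Delta$ is $\tau$-tilting finite.
\end{proposition}
\begin{proof}
A module is a pair $X=(Y,\gamma)$, where $Y$ is an $N_3\otimes N_3$-module with rows $Y_1\to Y_2\to Y_3$ in degrees $0,1,2$, and $\gamma\in\Hom(Y_1,Y_3)$ is a chain map. Let $X$ be a nonsimple brick. The orbit of $\gamma$ under the automorphisms of $Y$ has dimension $\dim\End Y-1$. Hence
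\[\varphi:=\dim\End Y-\dim\Hom(Y_1,Y_3)\leq1.\]
If $\varphi=1$, the orbit is dense and $Y$ determines $X$. Since $N_3\otimes N_3$ is representation-finite, it suffices to show that $\varphi\geq1$ and that $\dim Y$ is bounded.

By duality we may assume that $2_1$ is not in the top of $X$. Write $Y=Y'\oplus P_{1_0}^a\oplus P_{1_1}^b\oplus P_{2_0}^c$, where $\rad^2Y'=0$; the three projective modules displayed are injective, with socles $2_1,2_2,3_1$. Let $Y^-$ be the radical of $Y'$ in rows $1,2$ and its socle in row $3$, and put $Y^+:=Y'/Y^-$. Name the pairs $(\dim Y^+,\dim Y^-)$ at the nine vertices as follows:
\[\begin{array}{c|ccc}
&t=0&t=1&t=2\\\hline
\text{row }1&(j,0)&(u,k)&(h,p)\\
\text{row }2&(m,i)&(0,n)&(z,g)\\
\text{row }3&(f,l)&(x,v)&(0,y)
\end{array}\]
An endomorphism of $Y$ which vanishes on rows $1$ and $3$ is one of $X$. Applying this to maps from top to socle in row $2$, and to $P_{2_0}\to P_{1_0}$, we get
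\begin{equation}\label{con}
im=ic=gz=bz=ac=0.
\end{equation}

The endomorphisms of $Y'$ include the linear maps $Y^+\to Y^-$ at each vertex, and the endomorphisms of $(Y^+,Y^-)$ as a representation of the separated quiver. The dimension of the latter space is at least the value of the Tits form. Writing $\Sigma$ for the sum of the squares of the eighteen variables, we obtain
\begin{align*}
\dim\End Y\geq{}&\Sigma-(ij+jk+lm+mn+nu+up+fv+gh+xy+yz)\\
&+uk+hp+fl+xv\\
&+a(j+n)+b(u+k+g)+c(m+v+x)+ab.
\end{align*}
Decomposing the complexes $Y_1$ and $Y_3$ into indecomposables gives
\[\dim\Hom(Y_1,Y_3)=(j+a)l+(u+b)(v+c)+hy+(k+a)(f+c)+(p+b)x.\]
Let $F$ be the difference of the two right-hand sides, so $F\leq\varphi$. We claim that $F>0$ at every nonzero nonnegative real point satisfying \eqref{con}. This gives $\varphi=1$, and by compactness $F\leq1$ bounds $\dim Y$.

Suppose that the claim fails, and minimize $F$ over the points with coordinate sum $1$. At the minimum, the partial derivative in each positive variable is at most $0$. Dropping some nonnegative terms, we get the following inequalities. Each is named after its first variable and holds when that variable is positive.
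\begin{align*}
2i&\leq j&2j&\leq i+k+l&2k+u&\leq j+f+c\\
2g&\leq h&2m&\leq l+n&2l+f&\leq m+j+a\\
2z&\leq y&2n&\leq m+u&2v+c&\leq u+f+b\\
2h&\leq g+y&2f&\leq k+v+a&2x+v+c&\leq p+y+b\\
2p&\leq u+x&2u&\leq n+p+v+c&2a+j+n&\leq l+f\\
2y&\leq x+z+h&2c+m+v&\leq u+k+b&2b+u+k+a&\leq v+x+c
\end{align*}
With only the first term kept on the left, each holds unconditionally.

\emph{Step 1: $b=0$.} As $gz=0$, the inequalities $(g),(h),(y),(z)$ give $y\leq x$, and $y\leq\frac34x$ if $z=0$. If $x>0$, then $(x)$ and $(p)$ give $x+v+c\leq p+b$ and $p+v+c\leq u+b$, the first being strict if $z=0$. Now let $b>0$, so $z=0$. If $x>0$, we get $x+v+c<u+2b$. If $x=0<v$, then $(v)$ and $(f)$ give $v+c<u+b+\frac12(k+a)$. If $x=v=0$, then $2c\leq u+k+b$. Each contradicts $(b)$.

So $b=0$, and $2p\leq u$ or $p+v+c\leq u$. By $(u)$,
\begin{equation}\label{star}
n\geq u\quad\text{or}\quad n+v+c\geq\tfrac32u.
\end{equation}

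\emph{Step 2: $a=0$.} Let $a>0$, so $c=0$. If $l>0$, then $(a)$ and $(l)$ give $a+n+l\leq m$, against $(m)$. So $2a+j+n\leq f$. From $(f)$ and $(v)$ we have $3f\leq2k+u+2a$. If $k>0$, then $(k)$ gives $3f\leq j+f+2a\leq2f$, which is absurd. If $k=0$, then $2f+n\leq u$. Hence $n<u$ and $n+v\leq n+\frac12(u+f)<\frac32u$, against \eqref{star}.

\emph{Step 3: $k=0$.} If $i>0$, then $m=c=0$, and $(i),(l),(j)$ give $j\leq k$. If $i=0$, then $(n),(m),(l),(j)$ give
\begin{equation}\label{arm}
3m\leq2l+u,\qquad4l\leq3j+u,\qquad5j\leq4k+u.
\end{equation}
Let $k>0$. If $c>0$, then $(c)$ and $(f)$ give $f+c\leq k+\frac12u$. If $c=0$, then $f\leq\frac13(2k+u)$. By $(k)$ we get $j\geq k+\frac12u$, strictly if $c=0$. This contradicts both alternatives.

\emph{Step 4.} Now $i=0$, since otherwise $2i\leq j\leq k=0$. By \eqref{arm} and $(n)$ we have $m\leq\frac35u$ and $n\leq\frac12(u+m)\leq\frac45u$. If $c=0$, then $v\leq\frac23u$, so $n+v\leq\frac{22}{15}u$. If $c>0$, then $2c+v\leq u-m$, and $v=0$ or $\frac32v+c\leq u$. Hence $v+c\leq\frac14(3u-m)$ and $n+v+c\leq\frac75u$. So \eqref{star} forces $u=0$. The estimates above now show that all variables vanish, a contradiction.
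\end{proof}

\begin{proof}[Proof of Theorem \ref{m3}]
If $A\otimes B$ is $\tau$-tilting finite, so is $A\otimes B^\flat$, and Proposition \ref{nec} applies because $B^{\flat\flat}=B^\flat$. Conversely, in the cases (1)--(6), $A\otimes B^\flat$ is $\tau$-tilting finite by Propositions \ref{rf}, \ref{cyc} and \ref{delta}. The algebras $L$ and $L^\op$ have faithful bricks. So if one of them were a factor of $B$, it would be a factor of $B^\flat$, which has no loop. Thus $B$ satisfies (i) or (ii), and Proposition \ref{red} finishes the proof.
\end{proof}

\end{document}
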